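\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\d{\partial}
\def\natu{^\natural}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\gr{\operatorname{gr}}
\def\id{\mathrm{id}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fn{\mathfrak{n}}
\def\ve{\varepsilon}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Lifting DG modules in several variables]
{Lifting DG modules along free extensions in several variables}
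\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B=A\langle X_1,\dots,X_r\rangle$ be obtained from a DG algebra $A$ by adjoining finitely many variables of arbitrary positive degrees, and let $N$ be a bounded below semi-free DG $B$-module.
We determine, in terms of the degrees of the variables, exactly which groups $\Ext^i_B(N,N)$ have to be assumed zero to guarantee that $N$ lifts to $A$, and which ones to guarantee that the lifting is unique.
For infinitely many variables we show that there is no such theorem: we give two counterexamples to the Na\"ive Lifting Conjecture of Nasseh, Ono and Yoshino.
\end{abstract}
\maketitle

\section{Introduction}

A module with few self-extensions tends to come from a simpler ring by extension of scalars.
The model for results of this kind is a theorem of M.~Auslander, S.~Ding and \O.~Solberg \cite{ADS}: if $x$ is a non-zero divisor in a complete local ring $R$, then a finitely generated $R/xR$-module $N$ with $\Ext^2_{R/xR}(N,N)=0$ lifts to $R$.
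It was carried over to complexes in \cite{Y}, to DG modules over Koszul complexes in \cite{NS}, and to derived quotients of animated rings in \cite{Is}.
In the language of DG algebras, these results concern the adjunction of variables of degree one.

For variables of higher degree, several notions of lifting have been used.
Let $A\to B$ be a homomorphism of DG algebras and let $N$ be a semi-free DG $B$-module.
One calls $N$ {\it liftable} to $A$ if it is isomorphic to $B\otimes_AM$ for a DG $A$-module $M$, and {\it quasi-liftable} if it is homotopy equivalent to $B\otimes_AM$ for a semi-free $M$.
The latter is liftability in the derived category.
Finally, $N$ is {\it na\"ively liftable} if the multiplication $B\otimes_AN\to N$ splits.
Among the modules considered below, each of these properties implies the next.

M.~Ono and Y.~Yoshino \cite{OY} studied $B=A\langle X\rangle$ with one variable of positive even degree.
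They proved that a bounded below $N$ is liftable if $\Ext_B^{|X|+1}(N,N)=0$, and that a lifting is unique if $\Ext_B^{|X|}(N,N)=0$.
For one variable of odd degree, the first condition gives a lifting of $N\oplus\Sigma^{|X|}N$, by S.~Nasseh and Y.~Yoshino \cite{NY}.
For finitely many variables, the best result known to us is the Main Theorem of Nasseh, Ono and Yoshino \cite{NOY1}: if $N$ is bounded below and $\Ext^i_B(N,N)=0$ for all $i\ge1$, then $N$ is na\"ively liftable.
This exhibits $N$ only as a direct summand of a liftable module.

We shall lift $N$ itself, under the smallest possible set of vanishing conditions.
Let $B=A\langle X_1,\dots,X_r\rangle$ with $n_i=|X_i|\ge1$, where $dX_i$ may involve $X_1,\dots,X_{i-1}$.
Call $m\in\Z_{\ge0}^r$ {\it admissible} if $m\neq0$ and $m_i\le1$ whenever $n_i$ is even, and put
\begin{equation}\label{S}
\cS=\Big\{\,\sum_{i=1}^r m_i(n_i-1)\ \Big|\ m\text{ is admissible}\,\Big\}.
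\end{equation}
To pass from homotopy equivalences to isomorphisms we need, as in \cite{ADS}, completeness with respect to the variables of degree one.
We say that {\it condition} (C) holds if either
\begin{enumerate}
\item[(a)] $n_i\ge2$ for all $i$; or
\item[(b)] $A_0$ is noetherian and complete with respect to the ideal $\fa=(dX_i\mid n_i=1)$, and all $A_j$ and $N_j$ are finitely generated over $A_0$.
\end{enumerate}

\begin{thmA}[Theorems \ref{main}, \ref{unique} and \ref{sharp}]
Let $N$ be a bounded below semi-free DG module over $B=A\langle X_1,\dots,X_r\rangle$.
\begin{enumerate}
\item[$(1)$] If $\Ext_B^{s+2}(N,N)=0$ for all $s\in\cS$, then $N$ is quasi-liftable to $A$. If in addition {\rm(C)} holds, then $N$ is liftable to $A$.
\item[$(2)$] If {\rm(C)} holds and $\Ext_B^{s+1}(N,N)=0$ for all $s\in\cS$, then any two liftings of $N$ are isomorphic DG $A$-modules.
\item[$(3)$] For every choice of $n_1,\dots,n_r$ and every $s\in\cS$, each of these statements becomes false if the one vanishing condition indexed by $s$ is omitted.
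\end{enumerate}
\end{thmA}

For one variable of even degree $n$ we have $\cS=\{n-1\}$, and we recover \cite{OY}.
If all $n_i=1$, then $\cS=\{0\}$, and we find the conditions on $\Ext^2$ and $\Ext^1$ familiar from \cite{ADS,NS}.
For one variable of odd degree $n\ge3$, existence is governed by the degrees $n+1,2n,3n-1,\dots$, and for $r$ variables of degree two by the degrees $3,\dots,r+2$.
Compared with \cite{NOY1}, part (1) has a weaker hypothesis and a stronger conclusion.
That paper also treats polynomial extensions, and Theorem \ref{poly} strengthens that case as well.

One would most like to allow infinitely many variables, because the Tate resolution of a local ring that is not a complete intersection requires them.
The {\it Na\"ive Lifting Conjecture} \cite[\S7]{NOY1} concerns $B=A\langle X_1,X_2,\dots\rangle$, where $A$ is a divided power DG algebra and there are finitely many variables in each degree.
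It predicts that a bounded below semi-free DG $B$-module $N$ is na\"ively liftable to $A$ whenever
\begin{equation}\label{NLC}
\Ext^i_B(N\oplus B,N\oplus B)=0\quad\text{for all }i\ge1 .
\end{equation}
See also the introduction of \cite{NOY2}, where the case of infinitely many variables is recorded as open.

\begin{thmB}[Theorems \ref{counter1} and \ref{counter2}]
The Na\"ive Lifting Conjecture is false. There is a counterexample of each of the following kinds.
\begin{enumerate}
\item[$(1)$] $A$ is a complete regular local ring, $B$ is a Tate resolution of an artinian Gorenstein quotient of $A$, and $N$ resolves a countably generated module over that quotient.
\item[$(2)$] $A$ is a field, and both $B$ and $N$ are finite dimensional in each degree.
\end{enumerate}
\end{thmB}

The conjecture was motivated by the Auslander--Reiten conjecture for commutative rings, which needs only the case where $B$ is a Tate resolution and $N$ resolves a {\it finitely generated} module.
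We do not settle that case.

The idea behind Theorem A is to treat all variables at once, by factoring $A\to B$ as a homotopy equivalence $A\to\Omega$ followed by a surjection $\Omega\to B$.
The algebra $\Omega$ is a form of the derived de Rham algebra, and its comparison with $A$ is the divided power Poincar\'e lemma.
Along the surjection we use the classical order by order obstruction argument; compare \cite{Il,Ba}.
Connections were brought into the study of na\"ive liftings by Nasseh, Ono and Yoshino; see \cite{NOY3}.

Conventions are fixed in \S2.
In \S3 we construct $\Omega$ and study superconnections.
Theorem A is proved in \S4 and Theorem B in \S5.

\section{Preliminary on free extensions and liftings}

We follow the conventions of \cite{OY}; general references are \cite{A,AFH}.
DG algebras are non-negatively graded and graded commutative, with $a^2=0$ for $|a|$ odd.
Differentials have degree $-1$, modules are left modules, and $(-)\natu$ forgets the differential.
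Linear maps obey the sign rule, $[f,g]=fg-(-1)^{|f||g|}gf$, and $(\Sigma^sM)_j=M_{j-s}$.
Products, completions and duals of graded objects are formed degree by degree.
We write $C[y_1,\dots,y_r]$ for the algebra over $C$ that is polynomial on the even $y_i$ and exterior on the odd ones.

We use the following standard facts without further mention.
If $N$ is semi-free over $B$, then $\Hom_B(N,-)$ and $-\otimes_BN$ preserve quasi-isomorphisms, and $\Ext_B^i(N,V)=H_{-i}(\Hom_B(N,V))$.
A quasi-isomorphism between semi-free modules is a homotopy equivalence.
A DG module with no homology below degree $c$ has a semi-free resolution that vanishes below degree $c$.
A bounded below DG module $M$ with $M\natu$ free is semi-free, as one sees by filtering a basis by degree.

Given a cycle $t\in A$, Tate's construction \cite{T} produces a DG algebra $A\langle X\mid dX=t\rangle$ with $|X|=|t|+1$.
If $|X|$ is odd, it has the $A$-basis $1,X$, with $X^2=0$.
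If $|X|$ is even, it has the $A$-basis $X^{(j)}$ $(j\ge0)$, with $X^{(i)}X^{(j)}=\binom{i+j}{i}X^{(i+j)}$ and $dX^{(j)}=tX^{(j-1)}$.
A {\it free extension} is the result of iterating this construction.
Unless stated otherwise,
$$
B=A\langle X_1,\dots,X_r\mid dX_i=t_i\rangle,\qquad n_i=|X_i|\ge1,
$$
where $t_i$ is a cycle of $A\langle X_1,\dots,X_{i-1}\rangle$.
No divided power structure on $A$ is required.

\begin{lem}\label{naive}
A quasi-liftable semi-free DG $B$-module $N$ is na\"ively liftable.
\end{lem}

\begin{proof}
A homotopy equivalence $B\otimes_AM\to N$ factors through the multiplication $\mu:B\otimes_AN\to N$.
Hence there are a DG homomorphism $\sigma:N\to B\otimes_AN$ and a $B$-linear map $h$ of degree one with $\mu\sigma-\id_N=[\d,h]$.
As $N\natu$ is free, $h=\mu h'$ for some $B$-linear $h'$.
Then $\sigma-[\d,h']$ is a section of $\mu$.
\end{proof}

\section{The de Rham algebra and superconnections}

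Take variables $Y_i$ of degree $n_i-1$ with $dY_i=0$, and put
$$
K=\Z[Y_1,\dots,Y_r]\langle X_1,\dots,X_r\mid dX_i=Y_i\rangle,
\qquad \Omega=K\otimes_\Z A .
$$
Give $Y_i$ weight $1$ and $X_i^{(j)}$ weight $j$.
Then $K=\bigoplus_{p\ge0}K^{[p]}$ as a complex, where $K^{[p]}$ is the part of weight $p$, and $K^{[0]}=\Z$.
Projection to weight zero is a DG algebra homomorphism $\ve:\Omega\to A$.

\begin{lem}\label{poincare}
The complex $K^{[p]}$ is contractible for every $p\ge1$.
\end{lem}

\begin{proof}
Let $r=1$. Then $K^{[p]}$ is the isomorphism $\Z X^{(p)}\to\Z YX^{(p-1)}$ if $|X|$ is even, and the isomorphism $\Z XY^{p-1}\to\Z Y^p$ if $|X|$ is odd.
For general $r$, the complex $K^{[p]}$ is a direct sum of tensor products, each of which has a factor of this form.
\end{proof}

As a graded ring, $\Omega\natu=B\natu[Y_1,\dots,Y_r]$.
We regard $B\natu$ as a subring of $\Omega\natu$, although the inclusion is not a chain map, and set
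$$
\xi_i=Y_i-t_i\in\Omega .
$$
The substitution $Y_i\mapsto Y_i-t_i$ is an automorphism of $\Omega\natu$ over $B\natu$, so that $\Omega\natu=B\natu[\xi_1,\dots,\xi_r]$.
A $B\natu$-basis is given by $1$ and the monomials $\xi^m$ with $m$ admissible.
Thus $\cS$ is the set of degrees of these monomials.

\begin{lem}\label{gr}
The $B\natu$-algebra map $\pi:\Omega\to B$ with $\pi(Y_i)=t_i$ is a DG algebra homomorphism with kernel $I=(\xi_1,\dots,\xi_r)$.
For $p\ge1$, the DG $B$-module $I^p/I^{p+1}$ has a finite filtration by DG submodules whose factors are of the form $\Sigma^sB$ with $s\in\cS$.
\end{lem}

\begin{proof}
The maps $\pi d^\Omega$ and $d^B\pi$ are derivations along $\pi$.
They agree on $A$, send $X_i^{(j)}$ to $t_iX_i^{(j-1)}$, and send $Y_i$ to zero.
Hence they are equal. The description of the kernel is clear.

The element $d^\Omega\xi_i=-d^\Omega t_i$ lies in $I$, and also in the DG subalgebra $A[Y_1,\dots,Y_{i-1}]\langle X_1,\dots,X_{i-1}\rangle$.
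It therefore belongs to $(\xi_1,\dots,\xi_{i-1})$.
Now $I^p/I^{p+1}$ has the finite basis $\{\xi^m\mid\sum m_i=p\}$, and by the Leibniz rule the differential of $\xi^m$ involves only monomials $\xi^{m'}$ with $\sum im'_i<\sum im_i$.
Listing the basis in an order compatible with $\sum im_i$ gives the filtration.
\end{proof}

We shall apply one argument to both $\pi$ and $\ve$, so we formulate it in general.
A {\it weight decomposition} of a DG algebra $C$ is a decomposition $C\natu=\bigoplus_{p\ge0}C^{[p]}$ into graded subgroups such that $C^{[p]}C^{[q]}\subseteq C^{[p+q]}$ and each $F^pC=\bigoplus_{q\ge p}C^{[q]}$ is a subcomplex.
Then $\overline C=C/F^1C$ is a DG algebra with underlying ring $C^{[0]}$, and $\gr^pC=F^pC/F^{p+1}C$ is a DG $\overline C$-module.
For a DG $\overline C$-module $L$ with $L\natu$ free, set
$$
\widehat L=\prod_{q\ge0}C^{[q]}\otimes_{C^{[0]}}L\natu,\qquad
F^p\widehat L=\prod_{q\ge p}C^{[q]}\otimes_{C^{[0]}}L\natu .
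$$
This is the completion of the free $C\natu$-module $C\natu\otimes_{C^{[0]}}L\natu$.
The following terminology is borrowed from Quillen \cite{Q}.

\begin{dfn}
A {\it superconnection} on $L$ is an additive map $D:\widehat L\to\widehat L$ of degree $-1$ that preserves the filtration, induces $\d^L$ on $\widehat L/F^1\widehat L=L$, and satisfies
$$
D(cx)=d(c)x+(-1)^{|c|}cD(x)\qquad(c\in C,\ x\in\widehat L).
$$
It is {\it flat} if $D^2=0$, that is, if $(\widehat L,D)$ is a DG $C$-module.
\end{dfn}

\begin{prop}\label{key}
In the situation above, put $\mathcal H^p=\Hom_{\overline C}(L,\gr^pC\otimes_{\overline C}L)$.
\begin{enumerate}
\item[$(1)$] If $H_{-2}(\mathcal H^p)=0$ for all $p\ge1$, then $L$ has a flat superconnection.
\item[$(2)$] If $H_{-1}(\mathcal H^p)=0$ for all $p\ge1$, then $(\widehat L,D)\cong(\widehat L,D')$ as DG $C$-modules for any two flat superconnections $D$ and $D'$.
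\end{enumerate}
\end{prop}

\begin{proof}
Fix a basis $E$ of $L\natu$.
A superconnection exists: put $D(e)=\d^L(e)$ for $e\in E$, and extend by the Leibniz rule and by continuity.

Let $\cE^p$ be the graded group of $C$-linear endomorphisms of $\widehat L$ that map $F^q\widehat L$ into $F^{q+p}\widehat L$ for all $q$.
Such a map is determined by its values on $E$, which may be prescribed freely in $F^p\widehat L$.
Therefore $\cE^0$ is complete and separated for the filtration by the $\cE^p$, and $\cE^p/\cE^{p+1}=\mathcal H^p$.
Clearly $\cE^p\cE^q\subseteq\cE^{p+q}$.
The square of a superconnection and the difference of two superconnections lie in $\cE^1$.
By the Leibniz rule, every superconnection $D$ induces the tensor product differential on $F^p\widehat L/F^{p+1}\widehat L=\gr^pC\otimes_{\overline C}L$.
Hence $[D,-]$ preserves $\cE^p$ and induces the differential of $\mathcal H^p$.

$(1)$
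Suppose that $D_p$ is a superconnection with $D_p^2\in\cE^p$; for $p=1$ any superconnection will do.
Since $[D_p,D_p^2]=0$, the image of $D_p^2$ in $\mathcal H^p$ is a cycle of degree $-2$.
So there is $h\in\cE^p$ of degree $-1$ with $D_p^2\equiv[D_p,h]$ modulo $\cE^{p+1}$.
Then $D_{p+1}=D_p-h$ satisfies
$$
D_{p+1}^2=D_p^2-[D_p,h]+h^2\in\cE^{p+1}.
$$
The $D_p$ converge to a flat superconnection.

$(2)$
Suppose that $h=D'-D$ lies in $\cE^p$, where $p\ge1$.
From $0=D'^2=[D,h]+h^2$ we see that the image of $h$ in $\mathcal H^p$ is a cycle of degree $-1$.
So $h\equiv[D,g_p]$ modulo $\cE^{p+1}$ for some $g_p\in\cE^p$ of degree $0$.
The map $1+g_p$ is invertible by completeness, and
$$
(1+g_p)D'(1+g_p)^{-1}=D'-[D',g_p](1+g_p)^{-1}\equiv D\pmod{\cE^{p+1}}.
$$
The left side is again a flat superconnection, so the step can be repeated with $p+1$.
Starting from $p=1$, the products $(1+g_p)\cdots(1+g_1)$ converge to a $C$-linear automorphism $u$ with $uD'=Du$.
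\end{proof}

The algebra $\Omega$ has two weight decompositions.
In the {\it $\pi$-decomposition}, the part of weight $p$ is the $B\natu$-span of the monomials of length $p$ in the $\xi_i$; here $F^p\Omega=I^p$ and $\overline\Omega=B$.
In the {\it $\ve$-decomposition}, the part of weight $p$ is $K^{[p]}\otimes_\Z A$; here $F^1\Omega=\Ker\ve$ and $\overline\Omega=A$.
Superconnections on DG $B$-modules will refer to the first, and those on DG $A$-modules to the second.
Condition (C) serves to make the two completions agree.

\begin{lem}\label{completion}
Let $N$ be a bounded below semi-free DG $B$-module, assume {\rm(C)}, and put $V=\Omega\natu\otimes_{B\natu}N\natu$.
Then the completions of $V$ for the two filtrations $F^p\Omega\cdot V$ are one and the same $\Omega\natu$-module $\widehat V$.
For either decomposition, the induced filtration of $\widehat V$ is $F^p\Omega\cdot\widehat V$.
In particular,
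$$
\widehat V/I\widehat V=V/IV\quad\text{and}\quad
\widehat V/(\Ker\ve)\widehat V=V/(\Ker\ve)V .
$$
\end{lem}

\begin{proof}
In case (a), all $X_i$, $Y_i$ and $\xi_i$ have positive degree.
So $F^p\Omega$ vanishes below degree $p$ for both decompositions, and $\widehat V=V$.

In case (b), let $Y'$ and $\xi'$ be the families of those $Y_i$ and $\xi_i$ that have degree zero.
Each $V_j$ is finitely generated over the noetherian ring $\Omega_0=A_0[\xi']=A_0[Y']$.
Let $\fb$ be the ideal $(\xi')$ of $\Omega_0$ for the first decomposition, and $(Y')$ for the second.
In a fixed degree $j$, the variables of positive degree contribute a bounded amount $c$ to the weight, whence
$$
(F^{p+c}\Omega\cdot V)_j\subseteq\fb^pV_j\subseteq(F^p\Omega\cdot V)_j .
$$
Thus the completion is $\widehat\Omega_0\otimes_{\Omega_0}V$, where $\widehat\Omega_0$ is the $\fb$-adic completion of $\Omega_0$, and its filtration is $\widehat\Omega_0\otimes_{\Omega_0}(F^p\Omega\cdot V)=F^p\Omega\cdot(\widehat\Omega_0\otimes_{\Omega_0}V)$.
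Finally, since $A_0$ is $\fa$-adically complete, both $A_0[[\xi']]$ and $A_0[[Y']]$ are the completion of $\Omega_0$ at the ideal $(\fa,\xi')=(\fa,Y')$.
\end{proof}

\begin{rem}
For $b\in B\natu$ one has $d^\Omega b=d^Bb+\sum_i\xi_i\,\d b/\d X_i$, which explains the name de Rham algebra.
For one even variable, the first obstruction in the proof of Proposition \ref{key}(1) is therefore obtained by differentiating the matrix of $\d^N$.
Up to sign it is the class $[j(\d^N)]$ of \cite{OY}.
In that case $I^2=0$, and there are no further obstructions.
\end{rem}

\section{Main results}

We begin with a criterion that involves no vanishing hypothesis.
It extends \cite[Theorem 4.7]{OY} to any finite number of variables.

\begin{thm}\label{criterion}
Let $N$ be a bounded below semi-free DG $B$-module.
\begin{enumerate}
\item[$(1)$] Under {\rm(C)}, $N$ is liftable to $A$ if and only if it has a flat superconnection.
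\item[$(2)$] In general, if $N$ has a flat superconnection, then it is quasi-liftable to $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $V=\Omega\natu\otimes_{B\natu}N\natu$.

$(1)$
An isomorphism $B\otimes_AM\cong N$ identifies $(\Omega\otimes_AM)\natu$ with $V$.
The differential of $\Omega\otimes_AM$ then extends by continuity to a flat superconnection $D_M$ on $N$.

Conversely, let $D$ be a flat superconnection on $N$, so that $(\widehat V,D)$ is a DG $\Omega$-module.
Consider the DG $A$-module $M=\widehat V/(\Ker\ve)\widehat V$.
By Lemma \ref{completion}, a basis of $N\natu$ gives a basis of $M\natu$, and we use it to identify $V$ with $(\Omega\otimes_AM)\natu$.
By the same lemma, $\widehat V$ is the module $\widehat M$ formed with the $\ve$-decomposition, and the Leibniz rule shows that $D$ preserves its filtration.
So $D$ is a flat superconnection on $M$.
The differential of $\Omega\otimes_AM$ extends to a second one, say $D'$.

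For the $\ve$-decomposition and $p\ge1$, the complex $\mathcal H^p=\Hom_A(M,K^{[p]}\otimes_\Z M)$ is contractible by Lemma \ref{poincare}.
Proposition \ref{key}(2) gives an isomorphism $(\widehat V,D)\cong(\widehat V,D')$ of DG $\Omega$-modules.
Reducing it modulo $I$, we obtain $N\cong B\otimes_AM$.

$(2)$
Regard $\widehat N$ as a DG $\Omega$-module by means of a flat superconnection, and choose a bounded below semi-free resolution $M\to\widehat N$ over $A$.
By Lemma \ref{poincare}, the map $M\to\Omega\otimes_AM$ is a quasi-isomorphism.
Hence so is the $\Omega$-linear extension $\Omega\otimes_AM\to\widehat N$, and its cone $G$ is acyclic and bounded below.

Let $\xi'$ and $\xi''$ be the families of the $\xi_i$ of degree zero and of positive degree.
Then $\Omega\natu=B\natu\otimes_\Z\Z[\xi',\xi'']$ and $\widehat N\natu=\Z[\xi'']\otimes_\Z N\natu[[\xi']]$.
Consequently
$$
\Tor_i^{\Omega\natu}(B\natu,\widehat N\natu)
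=\Tor_i^{\Z[\xi',\xi'']}(\Z,\widehat N\natu)
=\Tor_i^{\Z[\xi']}(\Z,N\natu[[\xi']]).
$$
Since $\xi'$ is a regular sequence on the module of power series, this is $N\natu$ for $i=0$ and zero for $i>0$.
Thus $B\otimes_\Omega G$ is the cone of a DG homomorphism $B\otimes_AM\to N$, and $\Tor_i^{\Omega\natu}(B\natu,G\natu)=0$ for $i>0$.
It remains to show that $B\otimes_\Omega G$ is acyclic.

Every non-negatively graded DG module is a quotient of a non-negatively graded semi-free one.
So there is an exact sequence $\cdots\to P_1\to P_0\to B\to0$ of DG $\Omega$-modules with each $P_i$ of this kind.
By the vanishing of Tor, it stays exact after tensoring with $G$.
It then breaks into exact sequences
$$
0\to Z_{i+1}\to P_i\otimes_\Omega G\to Z_i\to0,\qquad Z_0=B\otimes_\Omega G .
$$
The middle terms are acyclic, and they vanish below a degree independent of $i$.
Hence $H_j(Z_0)\cong H_{j-i}(Z_i)$, which is zero for large $i$.
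\end{proof}

For the $\pi$-decomposition and $L=N$, Lemma \ref{gr} gives a finite filtration of $\mathcal H^p$ with factors $\Hom_B(N,\Sigma^sN)$, where $s\in\cS$.
So, for any integer $j$,
\begin{equation}\label{vanish}
\Ext_B^{s+j}(N,N)=0\ \text{ for all }s\in\cS
\ \Longrightarrow\
H_{-j}(\mathcal H^p)=0\ \text{ for all }p\ge1 .
\end{equation}

\begin{thm}\label{main}
Let $N$ be a bounded below semi-free DG $B$-module such that $\Ext_B^{s+2}(N,N)=0$ for all $s\in\cS$.
Then $N$ is quasi-liftable, and in particular na\"ively liftable, to $A$.
Under {\rm(C)}, it is liftable to $A$.
\end{thm}

\begin{proof}
By \eqref{vanish} and Proposition \ref{key}(1), $N$ has a flat superconnection.
Apply Theorem \ref{criterion} and Lemma \ref{naive}.
\end{proof}

\begin{thm}\label{unique}
Let $N$ be a semi-free DG $B$-module such that $\Ext_B^{s+1}(N,N)=0$ for all $s\in\cS$.
Assume either that $N$ is bounded below and {\rm(C)} holds, or that all $n_i$ are even.
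Then any two liftings of $N$ are isomorphic as DG $A$-modules.
\end{thm}

\begin{proof}
Two liftings $M$ and $M'$ give flat superconnections $D_M$ and $D_{M'}$ on $N$, as in the proof of Theorem \ref{criterion}(1).
By \eqref{vanish} and Proposition \ref{key}(2), the DG $\Omega$-modules $(\widehat N,D_M)$ and $(\widehat N,D_{M'})$ are isomorphic.
Their reductions modulo $\Ker\ve$ are $M$ and $M'$.
This follows from Lemma \ref{completion} in the first case.
In the second case $I^{r+1}=0$, so that completion has no effect.
\end{proof}

Next we show that every element of $\cS$ is needed in both theorems.

\begin{thm}\label{sharp}
Let $n_1,\dots,n_r$ be positive integers and let $s\in\cS$.
For each of the following properties, there are a free extension $A\to B$ with variables of degrees $n_1,\dots,n_r$ and a semi-free DG $B$-module $N$ of rank two that satisfy {\rm(C)} and have this property.
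\begin{enumerate}
\item[$(1)$] $\Ext_B^i(N,N)=0$ for all positive $i\ne s+2$, but $N$ is not quasi-liftable to $A$.
\item[$(2)$] $\Ext_B^i(N,N)=0$ for all positive $i\ne s+1$, but $N$ has two liftings that are not quasi-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be a field, take variables $t_i$ of degree $n_i-1$, and put
$$
P=k[[\,t_i\mid n_i=1\,]][\,t_i\mid n_i>1\,],
$$
with zero differential.
Choose an admissible $m$ such that the non-zero monomial $u=t^m$ has degree $s$.
Write $u=t_av$, where $m_a>0$ and $v\in P$.
Let $P\langle X\rangle=P\langle X_1,\dots,X_r\mid dX_i=t_i\rangle$.
The augmentation $P\langle X\rangle\to k$ is a quasi-isomorphism, by Lemma \ref{poincare} for the variables with $n_i>1$ and by the exactness of the Koszul complex for the others.

$(1)$
Put $A=P\langle Z\mid dZ=u\rangle$ and $B=A\langle X_1,\dots,X_r\mid dX_i=t_i\rangle$.
The element $Z-X_av$ is a cycle of degree $s+1$, so we can define
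$$
N=Be\oplus Bf,\qquad |e|=0,\quad|f|=s+2,\quad\d e=0,\quad\d f=(Z-X_av)e .
$$
Since $B$ is semi-free over $P\langle X\rangle$, the map from $B$ to $T=k\otimes_{P\langle X\rangle}B=k\langle Z\mid dZ=0\rangle$ is a quasi-isomorphism.
Hence $\Ext_B(N,N)$ is the homology of $\Hom_T(\overline N,\overline N)$, where $\overline N=Te\oplus Tf$ and $\d f=Ze$.
In negative degrees this complex is spanned by two maps, both killing $e$: the map $f\mapsto e$ of degree $-s-2$, and the map $f\mapsto Ze$ of degree $-1$.
The second is the boundary of the projection onto $Tf$.
This proves the assertion on Ext.

Let $\fn=(t_1,\dots,t_r)\subseteq P$, choose $l>\sum m_i$, and put $A'=A/\fn^lA$.
Then $A'/\fn A'=T$.
An element of $A'_{s+1}$ that maps to $Z\in T$ has the form $cZ+q$, where $c,q\in P/\fn^l$ and $c$ is a unit.
Its differential is $cu\ne0$. Therefore
\begin{equation}\label{notimage}
Z\text{ is not in the image of }H_{s+1}(A')\to H_{s+1}(T).
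\end{equation}

We also observe the following.
If $L$ is semi-free over $A'$ and $T\otimes_{A'}L$ has no homology below degree $j$, then $H_j(L)\to H_j(T\otimes_{A'}L)$ is surjective.
Indeed, $\fn L$ has a finite filtration whose factors are non-negative shifts of $T\otimes_{A'}L$, so $H_{j-1}(\fn L)=0$.

Suppose now that $N$ is homotopy equivalent to $B\otimes_AM$ with $M$ semi-free.
Then $L=A'\otimes_AM$ satisfies $T\otimes_{A'}L\simeq\overline N$.
By the observation with $j=0$, there is a DG homomorphism $A'\to L$ whose reduction sends $1$ to the class of $e$.
Its cone $L'$ satisfies $T\otimes_{A'}L'\simeq\overline N/Te=\Sigma^{s+2}T$.
By the observation with $j=s+2$, the class of $f$ lifts to $H_{s+2}(L')$.
The connecting homomorphism sends this lift to a class in $H_{s+1}(A')$ whose image in $H_{s+1}(T)$ is $\pm Z$.
This contradicts \eqref{notimage}.

$(2)$
Put $A=P$, $B=P\langle X\rangle$ and $N=B\oplus\Sigma^{s+1}B$.
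The assertion on Ext follows from $H(B)=k$.
One lifting is $M'=A\oplus\Sigma^{s+1}A$.
Another is $M=Ae\oplus Af$ with $|e|=0$, $\d e=0$ and $\d f=ue$, because $e$ and $f-X_ave$ form a basis of $B\otimes_AM$ consisting of cycles.
The element $u$ annihilates $H_0(M)$, but not $H_0(M')$.
\end{proof}

For one variable of odd degree $n\ge3$ and $s=2(n-1)$, the module in Theorem \ref{sharp}(1) has $\Ext_B^{n+1}(N,N)=0$.
So the weak lifting obtained in \cite{NY} cannot be improved to a lifting under the hypothesis made there.
The boundedness assumption in Theorem \ref{main} cannot be removed either, even in the setting of \cite{OY}.

\begin{ex}
Let $A=k$ be a field, let $B=k\langle X\mid dX=0\rangle$ with $|X|$ even, and let $N$ be a semi-free resolution of $B^\vee=\Hom_k(B,k)$.
Then
$$
\Hom_B(N,N)\simeq\Hom_B(N,B^\vee)\cong\Hom_k(N,k)\simeq B,
$$
so $\Ext_B^i(N,N)=0$ for all $i>0$.
A quasi-liftable module has homology $B\otimes_kH(M)$, which is zero or unbounded above.
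Since $H(N)=B^\vee$ is neither, $N$ is not quasi-liftable.
\end{ex}

One may also adjoin even variables with ordinary powers in place of divided powers.
This gives the {\it polynomial extensions} $A[X_1,\dots,X_r]$ of \cite{NOY1}, which are the same as free extensions when $A$ contains $\mathbb Q$.
In general Lemma \ref{poincare} fails for them.
We use instead a derived version of the successive approximation of \cite{ADS}.

\begin{thm}\label{poly}
Let $B=A[X_1,\dots,X_r]$ be a polynomial extension with variables of positive degrees.
A bounded below semi-free DG $B$-module $N$ with $\Ext^i_B(N,N)=0$ for all $i\ge2$ is quasi-liftable to $A$.
\end{thm}

\begin{proof}
As in \cite{NOY1}, we use the diagonal ideal $J=\Ker(B\otimes_AB\to B)$ and its powers.
With $\delta_i=X_i\otimes1-1\otimes X_i$, we have $(B\otimes_AB)\natu=B\natu[\delta_1,\dots,\delta_r]$ and $d\delta_i\in(\delta_1,\dots,\delta_{i-1})$.
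As in Lemma \ref{gr}, the powers of $J$ refine to a chain of DG ideals $J=J^{(0)}\supset J^{(1)}\supset\cdots$ with $J^{(l)}/J^{(l+1)}\cong\Sigma^{a_l}B$ and $a_l\ge1$.
In each degree, $J^{(l)}$ vanishes for large $l$.

For a DG $B$-module $V$, put $\Theta V=\Sigma^{-1}J\otimes_BV$.
There is an exact sequence
$$
0\to\Sigma\Theta V\to B\otimes_AV\xrightarrow{\ \mu\ }V\to0 .
$$
If $V$ is bounded below, then $\Hom_B(N,\Theta V)$ has a complete separated filtration with factors $\Hom_B(N,\Sigma^{a_l-1}V)$.
Such a complex is exact in every degree in which all the factors are exact.
By induction on $p$, we get $\Ext_B^i(N,\Theta^pN)=0$ for all $i\ge2$ and $p\ge0$.

Working in derived categories, we now construct DG $A$-modules $M_p$ and triangles
$$
N\xrightarrow{\ \iota_p\ }B\otimes_AM_p\xrightarrow{\ q_p\ }\Sigma\Theta^pN\to\Sigma N,
$$
starting with $M_0=0$.
Given $M_p$, write $q_p=\mu\circ(B\otimes_Ag)$, where $g:M_p\to\Sigma\Theta^pN$ is the morphism over $A$ adjoint to $q_p$.
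Let $M_{p+1}\to M_p$ be the fiber of $g$.
The octahedral axiom yields a triangle
$$
\Sigma\Theta^{p+1}N\to B\otimes_AM_{p+1}\xrightarrow{\ \rho_{p+1}\ }N\to\Sigma^2\Theta^{p+1}N
$$
such that $\iota_p\rho_{p+1}$ is the transition map $B\otimes_AM_{p+1}\to B\otimes_AM_p$.
The last arrow is zero by the preceding paragraph.
We take for $\iota_{p+1}$ a section of $\rho_{p+1}$; its cone is $\Sigma\Theta^{p+1}N$, as required.

If $N$ vanishes below degree $c$, then so do all $\Theta^pN$, and hence all $M_p$ may be chosen to vanish below degree $c$.
Since $B\natu$ has an $A\natu$-basis that is finite in each degree, $B\otimes_A\prod M_p=\prod B\otimes_AM_p$.
Thus, if $M$ is a semi-free resolution of the homotopy limit of the $M_p$, then $B\otimes_AM$ is the homotopy limit of the $B\otimes_AM_p$.
The maps $\rho_p$ $(p\ge1)$ give a surjection from the inverse system $H(B\otimes_AM_p)$ onto the constant system $H(N)$, and its kernel has zero transition maps.
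So the former system has limit $H(N)$ and vanishing $\varprojlim^1$.
It follows that $B\otimes_AM\to B\otimes_AM_1\to N$ is a quasi-isomorphism.
\end{proof}

\section{Infinitely many variables}

The modules $N$ of this section are non-negatively graded.
Hence $\Ext^i_B(B,N\oplus B)=H_{-i}(N\oplus B)=0$ for $i\ge1$, and to verify \eqref{NLC} it suffices to consider $\Ext_B^i(N,N\oplus B)$.

The first example rests on the following result of D.~Jorgensen and L.~\c Sega \cite[Corollary 3.3(1), with $q=1$]{JS}.
{\it If $k$ is a field that is not algebraic over a finite field, then there are a self-injective quotient $\Lambda$ of $k[[x_1,\dots,x_5]]$ with $\dim_k\Lambda=12$, and finitely generated $\Lambda$-modules $U$ and $W$, such that}
\begin{equation}\label{JS}
\Ext^1_\Lambda(U,W)\ne0\quad\text{and}\quad\Ext^i_\Lambda(U,W)=0\ \text{ for all }i\ge2 .
\end{equation}
We combine it with the method of iterated universal extensions of P.~Eklof and J.~Trlifaj \cite{ET}.

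\begin{lem}\label{big}
There is a countably generated $\Lambda$-module $L$ of infinite projective dimension such that $\Ext^j_\Lambda(L,L\oplus\Lambda)=0$ for all $j\ge1$.
\end{lem}

\begin{proof}
Let $U_i$ be the $i$th syzygy of $U$, and put $L_0=U_1$.
Given a finitely generated module $L_n$, set $c_i=\dim_k\Ext^1_\Lambda(U_i,L_n)$ and form the extension
$$
0\to L_n\to L_{n+1}\to\bigoplus_{i=1}^{n+1}U_i^{\,c_i}\to0
$$
whose components run through bases of the spaces $\Ext^1_\Lambda(U_i,L_n)$.
Then the map $\Ext^1_\Lambda(U_i,L_n)\to\Ext^1_\Lambda(U_i,L_{n+1})$ is zero for $1\le i\le n+1$.
Let $L=\bigcup L_n$.
Since $\Ext^1_\Lambda(U_i,-)$ commutes with direct limits, $\Ext^1_\Lambda(U_i,L)=0$ for all $i\ge1$.
By dimension shifting, $\Ext^j_\Lambda(U_i,L)=0$ for all $i,j\ge1$.

By Eklof's lemma \cite[Lemma 1]{ET}, if a functor $\Ext^1_\Lambda(-,Y)$ vanishes on the first term and on the successive quotients of an ascending sequence of modules, then it vanishes on their union.
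Replacing $Y$ by its cosyzygies gives the same for $\Ext^j_\Lambda(-,Y)$.
Hence $\Ext^j_\Lambda(L,L)=0$ for $j\ge1$.
Also $\Ext^j_\Lambda(L,\Lambda)=0$, as $\Lambda$ is self-injective.
Moreover, $\Ext^1_\Lambda(U_i,W)=0$ for $i\ge1$ by \eqref{JS}, so that $\Ext^1_\Lambda(L/U_1,W)=0$.
Thus every homomorphism $U_1\to W$ extends to $L$.

Suppose that $L$ has finite projective dimension.
Then $L$ is injective, because all projective $\Lambda$-modules are.
Let $0\to U_1\to F\to U\to0$ be the sequence defining $U_1$, with $F$ free.
The inclusion $U_1\subseteq L$ extends to $F\to L$, and so every homomorphism $U_1\to W$ extends to $F$.
This means that $\Ext^1_\Lambda(U,W)=0$, contrary to \eqref{JS}.
\end{proof}

\begin{thm}\label{counter1}
Let $A=k[[x_1,\dots,x_5]]$, and let $B=A\langle X_1,X_2,\dots\rangle\to\Lambda$ be a Tate resolution with finitely many variables in each degree.
Let $N$ be a non-negatively graded semi-free resolution over $B$ of the module $L$ of Lemma \ref{big}.
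Then $N$ satisfies \eqref{NLC}, but it is not na\"ively liftable to $A$.
\end{thm}

\begin{proof}
Since $B\to\Lambda$ is a quasi-isomorphism, $\Lambda\otimes_BN$ is a free resolution of $L$ over $\Lambda$.
For $i\ge1$ we get
$$
\Ext^i_B(N,N\oplus B)=H_{-i}(\Hom_B(N,L\oplus\Lambda))=\Ext^i_\Lambda(L,L\oplus\Lambda)=0 .
$$
If $B\otimes_AN\to N$ were split, then the complex $\Lambda\otimes_BN$ would be a direct summand of $\Lambda\otimes_AN$.
But $N$ is a free resolution of $L$ over $A$, which has global dimension $5$.
So $\Lambda\otimes_AN$ is homotopy equivalent to a complex of projective $\Lambda$-modules in degrees $0,\dots,5$.
It would follow that $\Ext^6_\Lambda(L,-)=0$, contradicting Lemma \ref{big}.
\end{proof}

The conjecture is not rescued by asking $N$ to be finitely generated in each degree.
Let $k$ be a field of characteristic zero, and write $(-)^\vee=\Hom_k(-,k)$.
For $i\ge1$, consider the following algebras and modules, all with zero differential:
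$$
\Gamma_i=k[u_i,v_i]/(u_i,v_i)^2,\quad|u_i|=2i,\quad|v_i|=4i,\qquad C_i=\Sigma^{4i}\Gamma_i^\vee .
$$
The module $C_i$ has a basis $a_i,b_i,c_i$ in degrees $0,2i,4i$, dual to $v_i,u_i,1$.
In particular $u_ia_i=0$.
Let $\Gamma=\bigotimes_{i\ge1}\Gamma_i$ and $C=\bigotimes_{i\ge1}C_i$ be the direct limits of the finite tensor products over $k$, along $x\mapsto x\otimes1$ and $x\mapsto x\otimes a_i$ respectively.
Both are non-negatively graded and finite dimensional in each degree, and $C$ is a $\Gamma$-module.

\begin{lem}\label{tensor}
For the DG $\Gamma$-module $C$, we have $\Ext^j_\Gamma(C,C)=0$ for all $j\ge1$, and $\Ext^j_\Gamma(C,\Gamma)=0$ for all $j\in\Z$.
\end{lem}

\begin{proof}
Let $G_i\to C_i$ be a non-negatively graded semi-free resolution over $\Gamma_i$ with a basis element $e_i$ of degree zero mapping to $a_i$.
Let $G=\bigotimes G_i$ be the direct limit along $x\mapsto x\otimes e_i$.
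It is free as a graded $\Gamma$-module, and by the K\"unneth formula it is a semi-free resolution of $C$.

Let $D=\bigotimes D_i$ stand for $C$ or for $\Gamma$.
Each $D_i$ is one dimensional in degree zero and vanishes in all other degrees below $2i$.
Hence $D^\vee$ is the direct limit of the $D_1^\vee\otimes\dots\otimes D_n^\vee$ along $y\mapsto y\otimes z_{n+1}$, where $z_i$ spans $(D_i^\vee)_0$.
Since $D=D^{\vee\vee}$, we have $\Hom_\Gamma(G,D)=(G\otimes_\Gamma D^\vee)^\vee$, so $\Ext^j_\Gamma(C,D)$ is dual to $H_j(G\otimes_\Gamma D^\vee)$.
Moreover
\begin{equation}\label{colim}
H(G\otimes_\Gamma D^\vee)=\varinjlim_n\ \bigotimes_{i=1}^nH(G_i\otimes_{\Gamma_i}D_i^\vee),
\end{equation}
where the transition maps are given by tensoring with the classes of the cycles $e_i\otimes z_i$.

If $D=C$, then $D_i^\vee=\Sigma^{-4i}\Gamma_i$.
So $H(G_i\otimes_{\Gamma_i}D_i^\vee)=\Sigma^{-4i}C_i$ is concentrated in degrees $\le0$, and the same holds for \eqref{colim}.

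If $D=\Gamma$, then $z_i=u_iw_i$ for some $w_i\in\Gamma_i^\vee$.
Thus $e_i\otimes z_i=u_ie_i\otimes w_i$.
This is a boundary, since $w_i$ is a cycle and $u_ie_i$ is a boundary in $G_i$, by $u_ia_i=0$.
So all transition maps in \eqref{colim} are zero, and the limit vanishes.
\end{proof}

Starting from the surjection $k[u_i,v_i\mid i\ge1]\to\Gamma$, adjoin variables degree by degree to kill the kernel of the map induced in homology.
As $k$ has characteristic zero, this gives a quasi-isomorphism $B=k\langle X_1,X_2,\dots\rangle\to\Gamma$ from a free extension of $k$ with finitely many variables in each degree.
In the same way, $C$ has a non-negatively graded semi-free resolution $N$ over $B$ with finitely many basis elements in each degree.

\begin{thm}\label{counter2}
The DG algebra $B$ and the DG module $N$ just constructed are finite dimensional over $k$ in each degree and satisfy \eqref{NLC}, but $N$ is not na\"ively liftable to $k$.
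\end{thm}

\begin{proof}
The finiteness is clear from the construction.
Since $\Gamma\otimes_BN$ is a semi-free resolution of $C$ over $\Gamma$, we have $\Ext_B(N,N)=\Ext_\Gamma(C,C)$ and $\Ext_B(N,B)=\Ext_\Gamma(C,\Gamma)$.
So Lemma \ref{tensor} gives \eqref{NLC}, and even $\Ext^j_B(N,B)=0$ for all $j\in\Z$.

The DG $B$-module $B\otimes_kN$ is homotopy equivalent to $\bigoplus_{n\ge0}B\otimes_kH_n(N)$.
This sum is finite in each degree, so it is also a product, and each term is a finite sum of shifts of $B$.
Hence $\Ext^0_B(N,B\otimes_kN)=0$.
If $B\otimes_kN\to N$ had a section, then $\id_N$ would be null-homotopic.
This is impossible because $H(N)=C\ne0$.
\end{proof}

\begin{rem}
In Theorem \ref{counter1} the module $H(N)$ is not finitely generated, and in Theorem \ref{counter2} the homology of $B$ is unbounded.
Neither is therefore a counterexample to the Auslander--Reiten conjecture.
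They show that an approach to it through liftings has to use more than \eqref{NLC} together with just one of the two assumptions that $B$ resolves a noetherian ring and that $N$ is finitely generated in each degree.
\end{rem}

\end{document}
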